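\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{dsfont}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}

\title{Feasible Joint Posterior Beliefs by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arieli, Babichenko, Sandomirskiy and Tamuz showed that a joint distribution of posterior beliefs about a binary state is feasible exactly when it satisfies a no-trade condition. We give a short, self-contained proof, valid for any number of agents and any distribution. We correlate the state with the beliefs so as to minimize the agents' squared calibration errors. Either the errors vanish, and we have an information structure, or the errors themselves are a profitable trading scheme. The argument uses only conditional expectations and the completeness of $L^2$. The two-agent characterization of Dawid, DeGroot and Mortera follows by one integration.
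\end{abstract}

\section{Introduction}

Which joint distributions of beliefs can arise among Bayesian agents who start from a common prior and observe private signals? For a binary state, \citet*{arieli2021feasible} answered this question in terms of trade. Imagine a mediator who trades an asset with each agent, at the price that the agent considers fair. If the beliefs come from an information structure, the mediator cannot gain on average. Their main theorem is the converse: if no scheme guarantees the mediator a positive expected gain, then some information structure induces the beliefs.

The converse is the substantial direction. Its original proof recasts feasibility as the existence of a dominated measure with prescribed marginals. It obtains a finitely additive solution from a theorem of \citet{hansel1986}, shows that this solution is countably additive, and translates that theorem's hypothesis, which concerns collections of sets, into trading schemes. Shorter arguments, based on linear programming duality, are available when the distribution has finite support.

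We give a direct proof for all distributions. Draw a profile of numbers from the given distribution, announce to each agent her own number, and then draw the state with a probability that depends on the profile. An agent's true posterior may differ from the number she hears. Call the difference her error, and choose the probability of the state so as to minimize the sum of the mean squared errors.

An agent's error depends only on her own number and lies between $-1$ and $1$. The errors therefore form a trading scheme as they stand. The first-order condition of the minimization says that this scheme earns at least the sum of the mean squared errors. If no scheme is profitable, the errors are zero, and the announced numbers are the posteriors.

The only other step is to show that the minimum is attained, which takes a few lines with the parallelogram law. We use no theorem on measures with given marginals, no separation, minimax or duality theorem, no weak compactness, and no approximation by finitely supported distributions.

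We also show that, for two agents, the no-trade condition reduces to the inequalities of \citet*{dawid1995} by integrating over level sets. Arieli et al.\ remark that they know of no simple argument for this reduction. Thus both characterizations in their paper follow from one least-squares problem.

\subsection*{Related literature}

\paragraph{Characterizations of feasibility.}
The two-agent characterization is due to \citet{dawid1995}, and rests on results of \citet{kellerer1961} and \citet{strassen1965}. The characterization for any number of agents is Theorem~3 of \citet{arieli2021feasible},\footnote{Our references to the statements and proofs of that paper are to its arXiv version.} who interpret the two in the light of \citet{aumann1976} and \citet{milgrom1982}. They also note that the finitely supported case follows from Farkas' lemma, and indicate that an approximation argument would give the rest. \citet{morris2020} derives a no-trade characterization for finitely supported distributions and finitely many states; on many states see also \citet{lang2022}. Describing an information structure by the conditional probability of the state given all the beliefs, as we do, is a standard device; see \citet{gutmann1991}, \citet{dawid1995} and \citet{burdzy2020}.

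\paragraph{Calibration and no-trade.}
The closest work is that of \citet{kong2026} and \citet{kato2026}. Both minimize the \emph{absolute} calibration error over the ways of correlating the state with finitely supported forecasts, and relate the minimum to the profit from trade. Kato proves an exact equality by linear programming duality, and recovers the no-trade characterization for finite supports. Kong et al.\ also use projections to improve one forecaster against a calibrated one. The link between minimal calibration error and profit thus belongs to these papers. Our point is that with the \emph{squared} error the trading scheme can be read off the minimizer, so that neither duality nor finite support is needed.

\paragraph{Least squares and separation.}
Results of this kind are commonly proved by a Hahn--Banach or separating hyperplane argument, as in \citet{strassen1965}, \citet{border1991} and \citet{samet1998}. Replacing separation by the residual of a nearest-point problem is an old idea. It appears in the treatment of coherent forecasts by \citet{definetti1974} and in the proof of Farkas' lemma by \citet{dax1997}. \citet{korman2013} use a quadratic penalty in a similar spirit, to prove duality for transport with capacity constraints. The parallelogram argument in Lemma~\ref{lem:min} is a textbook one. What we contribute is the proof that these ideas yield for the problem at hand.

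\bigskip

We set up the model in \S\ref{sec:model} and prove both characterizations in \S\ref{sec:feasible}. An example and an extension to many states appear in \S\ref{sec:applications}. The extension is proved in the Appendix.

\section{Model}
\label{sec:model}

\paragraph{Information structures and feasibility.}
There are $n$ agents and a state $\omega\in\Omega=\{\ell,h\}$. An \emph{information structure} consists of measurable signal spaces $S_1,\ldots,S_n$ and a probability measure $\bP$ on $\Omega\times S_1\times\cdots\times S_n$. Its \emph{prior} is $p=\bP(\omega=h)$. Agent $i$ sees the signal $s_i\in S_i$ and forms the \emph{posterior} $x_i=\bP(\omega=h\mid s_i)$.

\begin{definition}
A Borel probability measure $P$ on $[0,1]^n$ is \emph{feasible} if it is the distribution of $(x_1,\ldots,x_n)$ under some information structure.
\end{definition}

The prior is determined by $P$, since it is the mean of each $x_i$.\footnote{We allow $p\in\{0,1\}$. This affects only the point masses at $(0,\ldots,0)$ and $(1,\ldots,1)$. Under the convention $p\in(0,1)$ of Arieli et al., these two distributions must be excluded from the theorems below, as \citet{kato2026} also notes. For every other $P$, feasibility in our sense is the same as $p$-feasibility for some $p\in(0,1)$ in theirs.} Throughout, $x=(x_1,\ldots,x_n)$ has distribution $P$, and $\E$ denotes expectation.

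\paragraph{Trading schemes.}
A \emph{trading scheme} is a profile $a=(a_1,\ldots,a_n)$ of measurable functions $a_i\colon[0,1]\to[-1,1]$. Agent $i$ buys $a_i(x_i)$ units of an asset from a mediator, at unit price $x_i$. The asset pays $1$ in state $h$ and $0$ in state $\ell$. The mediator's net sales are $T=\sum_i a_i(x_i)$, so she pays out at most $\max\{0,T\}$. Her \emph{guaranteed profit} is
$$
\Pi(a)=\E\Big(\sum_{i=1}^n a_i(x_i)\,x_i-\max\{0,T\}\Big).
$$
This quantity depends only on $a$ and $P$.

\section{Feasible joint beliefs}
\label{sec:feasible}

\paragraph{A characterization for any number of agents.}
Suppose that $P$ is induced by an information structure. Since $a_i(x_i)$ is a bounded function of $s_i$, and $x_i=\E(\one_{\omega=h}\mid s_i)$,
\begin{equation}
\label{eq:necessity}
\E\Big(\sum_i a_i(x_i)\,x_i\Big)=\E(T\cdot\one_{\omega=h})\leq\E\big(\max\{0,T\}\big).
\end{equation}
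Hence $\Pi(a)\leq 0$. This is the easy half of the theorem.

\begin{theorem}[\citealp{arieli2021feasible}]
\label{thm:no-trade}
A Borel probability measure $P$ on $[0,1]^n$ is feasible if and only if $\Pi(a)\leq0$ for every trading scheme $a$.
\end{theorem}

For the other half, fix $P$, and call a measurable function $q\colon[0,1]^n\to[0,1]$ a \emph{rule}. Each rule defines an information structure: draw $x$ from $P$, let $\omega=h$ with probability $q(x)$, and give agent $i$ the signal $x_i$. Her posterior is then $\E(q\mid x_i)$. Define the \emph{errors} of the rule, and their total size, by
$$
a_i(x_i)=x_i-\E(q\mid x_i),\qquad D(q)=\sum_{i=1}^n\E\big(a_i(x_i)^2\big).
$$
We choose versions of the conditional expectations with values in $[0,1]$, so that \emph{the errors of a rule form a trading scheme}. If $D(q)=0$, then each posterior equals $x_i$ almost surely, and so $P$ is feasible.

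\begin{lemma}
\label{lem:min}
Some rule minimizes $D$.
\end{lemma}

\begin{proof}
The rules form a closed convex subset of the unit ball of $L^2(P)$. The function $D$ is convex and continuous, because conditional expectation is a linear contraction. Let $K_m$ be the set of rules with $D(q)\leq\inf D+1/m$. These sets are nonempty, convex and decreasing, so the numbers $r_m=\inf_{q\in K_m}\|q\|^2$ increase to a limit $r\leq1$. Pick $q_m\in K_m$ with $\|q_m\|^2\leq r+1/m$. For $k\geq m$ the midpoint of $q_k$ and $q_m$ lies in $K_m$, so
$$
\|q_k-q_m\|^2=2\|q_k\|^2+2\|q_m\|^2-4\Big\|\frac{q_k+q_m}{2}\Big\|^2\leq4\Big(r+\frac1m-r_m\Big).
$$
Thus $(q_m)$ is a Cauchy sequence. Its limit is a rule, and minimizes $D$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-trade}]
Necessity is \eqref{eq:necessity}. For sufficiency, let $q$ minimize $D$, let $a$ be its errors, and let $T=\sum_i a_i(x_i)$. We move $q$ towards the rule $\one_{T>0}$. Put $f=\one_{T>0}-q$. For $t\in(0,1]$ the function $q+tf$ is a rule, with errors $a_i(x_i)-t\,\E(f\mid x_i)$. Expanding the squares, and using $\E\big(a_i(x_i)\,\E(f\mid x_i)\big)=\E\big(a_i(x_i)f\big)$, we get
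$$
0\leq D(q+tf)-D(q)=-2t\,\E(Tf)+t^2\sum_i\E\big(\E(f\mid x_i)^2\big).
$$
Dividing by $t$ and letting $t\to0$ gives $\E(Tf)\leq0$, that is, $\E(\max\{0,T\})\leq\E(Tq)$. Therefore
\begin{equation}
\label{eq:key}
\Pi(a)\;\geq\;\sum_i\E\big(a_i(x_i)\,(x_i-q)\big)\;=\;\sum_i\E\big(a_i(x_i)^2\big)\;=\;D(q),
\end{equation}
where the first equality follows by conditioning the $i$th term on $x_i$. By hypothesis $\Pi(a)\leq0$. Hence $D(q)=0$, and $P$ is feasible.
\end{proof}

\paragraph{A characterization for two agents.}
When $n=2$, it is enough to consider schemes in which one agent may buy a unit and the other may sell one. Write $P_i$ for the marginals of $P$, and $\overline{A}=[0,1]\setminus A$.

\begin{theorem}[\citealp{dawid1995}]
\label{thm:two}
A Borel probability measure $P$ on $[0,1]^2$ is feasible if and only if, for all measurable $A_1,A_2\subseteq[0,1]$,
\begin{equation}
\label{eq:two}
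P(A_1\times\overline{A_2})\;\geq\;\int_{A_1}y\,\dd P_1(y)-\int_{A_2}y\,\dd P_2(y)\;\geq\;-P(\overline{A_1}\times A_2).
\end{equation}
\end{theorem}

\begin{proof}
The two inequalities say that $\Pi\leq0$ for the schemes $(\one_{A_1},-\one_{A_2})$ and $(-\one_{A_1},\one_{A_2})$, so they are necessary. Conversely, assume \eqref{eq:two}. Taking $A_1=A_2=[0,1]$ gives $\E(x_1)=\E(x_2)$. Given a trading scheme $a$ and $t\in[-1,1]$, apply the left inequality to $A_1=\{a_1>t\}$ and $A_2=\{-a_2>t\}$:
$$
\E\big(\one_{-a_2(x_2)\leq t<a_1(x_1)}\big)\geq\E\big(x_1\one_{t<a_1(x_1)}-x_2\one_{t<-a_2(x_2)}\big).
$$
Integrating over $t\in[-1,1]$ yields
$$
\E\big(\max\{0,a_1(x_1)+a_2(x_2)\}\big)\geq\E\big(x_1(1+a_1(x_1))-x_2(1-a_2(x_2))\big).
$$
Since $\E(x_1)=\E(x_2)$, this says that $\Pi(a)\leq0$. By Theorem~\ref{thm:no-trade}, $P$ is feasible.
\end{proof}

\section{Applications}
\label{sec:applications}

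\paragraph{Binary signals.}
An example from \citet{arieli2021feasible} shows both outcomes of the argument. Two agents each hold the belief $r>1/2$ or the belief $1-r$, with equal probabilities, and their beliefs coincide with probability $c$. For $\beta\in[0,1/2]$, consider the rule that equals $1/2+\beta$ at $(r,r)$, equals $1/2-\beta$ at $(1-r,1-r)$, and equals $1/2$ elsewhere. Its errors are
$$
a_i(r)=-a_i(1-r)=\varepsilon,\qquad\text{where }\varepsilon=r-\tfrac12-c\beta.
$$
If $c\geq2r-1$, the choice $\beta=(2r-1)/(2c)$ makes the errors vanish, and the distribution is feasible. If $c<2r-1$, then even $\beta=1/2$ leaves $\varepsilon=(2r-1-c)/2>0$. Trading these errors earns $\Pi(a)=\varepsilon(2r-1)-c\varepsilon=2\varepsilon^2$, which is exactly $D(q)$, and the distribution is infeasible.

\paragraph{More than two states.}
Let $\Omega$ be any finite set, so that posteriors are vectors in the simplex $\Delta(\Omega)\subset\R^\Omega$. A trading scheme now consists of measurable maps $a_i\colon\Delta(\Omega)\to[-1,1]^\Omega$, with one asset for each state, and $T=\sum_i a_i(x_i)$ is a vector. The same proof gives a no-trade characterization in the spirit of \citet{morris2020}, with no restriction on the support.

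\begin{proposition}
\label{prop:many}
A Borel probability measure $P$ on $\Delta(\Omega)^n$ is feasible if and only if every trading scheme satisfies
$$
\E\Big(\sum_{i=1}^n\langle a_i(x_i),x_i\rangle-\max_{\theta\in\Omega}T_\theta\Big)\leq0.
$$
\end{proposition}

\appendix
\section{Proof of Proposition~\ref{prop:many}}

Let $e_\theta\in\Delta(\Omega)$ be the point mass at the state $\theta$. In any information structure $x_i=\E(e_\omega\mid s_i)$, and so
$$
\E\Big(\sum_i\langle a_i(x_i),x_i\rangle\Big)=\E(T_\omega)\leq\E\big(\max_\theta T_\theta\big).
$$
This proves necessity.

For sufficiency, let a rule be a measurable map $q\colon\Delta(\Omega)^n\to\Delta(\Omega)$. Its errors $a_i(x_i)=x_i-\E(q\mid x_i)$ form a trading scheme. Put $D(q)=\sum_i\E(|a_i(x_i)|^2)$, where $|\cdot|$ is the Euclidean norm. The rules form a closed convex subset of the unit ball of $L^2(P;\R^\Omega)$, so the proof of Lemma~\ref{lem:min} gives a minimizer $q$. Let $a$ be its errors.

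Order the states, let $\theta^*(x)$ be the first state that maximizes $T_\theta$, and put $f=e_{\theta^*}-q$. For $t\in(0,1]$ the map $q+tf$ is a rule, and
$$
0\leq D(q+tf)-D(q)=-2t\,\E\langle T,f\rangle+t^2\sum_i\E\big(|\E(f\mid x_i)|^2\big).
$$
Dividing by $t$ and letting $t\to0$ gives $\E(\max_\theta T_\theta)\leq\E\langle T,q\rangle$. As in \eqref{eq:key},
$$
0\geq\E\Big(\sum_i\langle a_i(x_i),x_i\rangle-\max_\theta T_\theta\Big)\geq\sum_i\E\langle a_i(x_i),x_i-q\rangle=D(q).
$$
Thus $\E(q\mid x_i)=x_i$ for every $i$. Drawing $x$ from $P$, drawing the state from $q(x)$, and giving agent $i$ the signal $x_i$ is then an information structure that induces $P$. \qed

\end{document}
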